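\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\def\Z{\mathbb Z}
\def\lan{\langle}
\def\ran{\rangle}
\def\im{\operatorname{Im}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\bigskip}
\newcommand{\pf}{\noindent{\it Proof:} }
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\begin{document}
\title{\large\bf Sharp first order conditions for a Schr\"odinger operator\\ on a binary tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small\begin{center}{\bf Abstract}\end{center}
{\sl Let $H=L+q$ be a Schr\"odinger operator on a binary tree with $q\to0$, and let $D$ be the upper limit of $|v|$ times the difference of $q$ between $v$ and its parent. We prove a Mourre estimate and pure absolute continuity for $\lambda^2<8-2\sqrt2D$, and absence of singular continuous spectrum for $\lambda^2<8-4\sqrt2D/\pi$. No condition on second differences is needed. For the spectral statements both constants are optimal. In particular, and unlike on the half line, a potential of size $O(|v|^{-1})$ can produce singular continuous spectrum.}}
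\end{quote}

\head{Introduction}

Let $V$ be the vertex set of the rooted binary tree. We write $|v|$ for the distance from $v$ to the root and $v^-$ for the parent of $v$. The adjacency operator acts on $\ell^2(V)$ by
$$(L\phi)(v)=\sum_{w:w-v}\phi(w),$$
where the sum runs over the neighbours of $v$. We study $H=L+q$, where $q$ is real and tends to zero at infinity. The essential spectrum of $H$ is the band $[-2\sqrt2,2\sqrt2]$.

Allard and Froese \cite{AF} proved a Mourre estimate in the open band under the hypothesis
\begin{equation}\label{af}
\sup_{w:|w|=|v|\pm1}|q(v)-q(w)|=o(|v|^{-1}).
\end{equation}
With a further $O(|v|^{-2})$ bound on second differences, they concluded that there is no singular continuous spectrum and that eigenvalues cannot accumulate in the open band. Since $w$ need not be a neighbour of $v$, condition (\ref{af}) forces $q$ to be radial up to $o(|v|^{-1})$.

The purpose of this paper is to determine what follows from a first order condition alone, imposed only along edges. Put
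$$D(q)=\limsup_{|v|\to\infty}|v|\,|q(v)-q(v^-)|,$$
and for $D\ge0$ define the (possibly empty) intervals
$$I_1(D)=\{\lambda:\lambda^2<8-2\sqrt2\,D\}\ \subset\ I_2(D)=\Big\{\lambda:\lambda^2<8-\frac{4\sqrt2}{\pi}D\Big\}.$$
We will show the following.\par
(i) If $D(q)\le D$, then $H$ satisfies a Mourre estimate on $I_1(D)$.\par
(ii) If $D(q)\le D$, then $H$ is purely absolutely continuous on $I_1(D)$ and has no singular continuous spectrum in $I_2(D)$.\par
(iii) For each open subinterval of the band that is disjoint from $I_2(D)$, there is a potential $q=O(|v|^{-1})$ with $D(q)\le D$ for which $H$ has singular continuous spectrum in that subinterval.\par
\noindent These are Theorems \ref{mourre}, \ref{ac} and \ref{sc}. They have three consequences.\par
(1) If $D(q)=0$, and in particular under (\ref{af}) alone, the open band contains neither eigenvalues nor singular continuous spectrum.\par
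(2) This fails if $o(|v|^{-1})$ is replaced by $D|v|^{-1}$, however small $D>0$ is.\par
(3) The theorem that $O(1/n)$ potentials on the half line have no singular continuous spectrum, due to Kiselev \cite{K} in the continuum and to Liu \cite{L2} in the discrete case, is false on the tree.

Potentials with $D(q)=0$ can be far from radial. For example, label the vertices with $|v|=r\ge1$ by strings of signs $x_1,\dots,x_r$ and take $q(v)=(x_1+\dots+x_r)/(r\log(r+1))$.

Georgescu and Gol\'enia \cite{GG} recast the construction of \cite{AF} in Fock space and enlarged the class of potentials. They obtain spectral conclusions from the abstract Mourre theory, which needs more regularity than the estimate itself. Denisov \cite{D} and Kupin \cite{Ku} proved that absolutely continuous spectrum is present for much more slowly decaying potentials, but their conditions do not exclude singular spectrum. On the half line, with $\limsup n|q(n)|$ in place of $D(q)$, the factor $2/\pi$ was found by Remling \cite{R}, and the sharp thresholds for eigenvalues are studied in \cite{L1,CLL}.

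Our conjugate operator has a commutator that is only bounded below, as in \cite{GGM}. We do not use the Mourre estimate to prove (ii), and we make no claim about scattering. Instead we bound the Green function by an average of one dimensional quantities over paths. The convexity behind this bound was used for random potentials by Froese, Hasler and Spitzer \cite{FHS} (see also \cite{JL}), and averages over paths occur in Denisov's sum rule \cite{D}. The passage from integrated bounds on solutions to absolute continuity is in the spirit of Last and Simon \cite{LS}, and the Pr\"ufer variables are those of \cite{KLS}. For (iii) we follow Kiselev's plan \cite{K} of splitting eigenvalues repeatedly. On the half line this makes $n|q(n)|$ unbounded. The new point is that on a tree different eigenfunctions can be sent into disjoint branches, so that the size of the potential does not grow with their number.

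\head{The Mourre estimate}

Let $S_r=\{v:|v|=r\}$ and $B_r=\{v:|v|\le r\}$. Let $T_v$ be the cone consisting of $v$ and its descendants, and let $v_1,v_2$ be the children of $v$. As in \cite{AF}, let $R$ be multiplication by $|v|$ and let $(\Pi\phi)(v)=\phi(v^-)$, with value $0$ at the root. Then
$$L=\Pi+\Pi^*,\qquad \Pi^*\Pi=2,\qquad [R,\Pi]=\Pi.$$
On finitely supported functions define
$$iA=(R+\tfrac12)\Pi-\Pi^*(R+\tfrac12).$$
This is the operator of \cite{AF} with its nonlocal term removed. Both $A$ and $[R,A]$ are bounded relative to $R+1$, so $A$ is essentially self-adjoint by Nelson's commutator theorem.

\begin{lemma}\label{comm}
Let $F(v)=(|v|+\frac12)(q(v)-q(v^-))$, with $F=0$ at the root. On finitely supported functions,
$$[H,iA]=8-L^2+F\Pi+\Pi^*F+2R(2-\Pi\Pi^*).$$
The last term is nonnegative.
\end{lemma}

\pf We have $[L,(R+\frac12)\Pi]=-\Pi^2+2+(R+\frac12)(2-\Pi\Pi^*)$ and $[q,(R+\frac12)\Pi]=F\Pi$. Add the adjoints and use $L^2=\Pi^2+\Pi^{*2}+\Pi\Pi^*+2$. The operator $2-\Pi\Pi^*$ is nonnegative and commutes with $R$. $\Box$

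\medskip
If $D(q)<\infty$, the commutator is thus a bounded operator plus a nonnegative self-adjoint one. We regard it as a closed quadratic form, equal to $+\infty$ off its form domain.

\begin{theorem}\label{mourre}
Suppose that $q\to0$ and $D(q)\le D$. Let $I\subset I_1(D)$ be compact and let $P_I$ be the corresponding spectral projection of $H$. Then there is a compact operator $K$ such that
$$P_I[H,iA]P_I\ge\alpha P_I+K,\qquad \alpha=\min_{\lambda\in I}(8-\lambda^2)-2\sqrt2D>0.$$
\end{theorem}

\pf The function $F$ is the sum of a function bounded by $D$ and a function tending to zero. Also $\|\Pi\|=\sqrt2$, and $H^2-L^2$ is compact. So Lemma \ref{comm} gives $[H,iA]\ge8-H^2-2\sqrt2D+K'$ with $K'$ compact. $\Box$

\head{Averaging over paths}

From now on we use the normalized quantities
$$h=H/\sqrt2,\qquad U=q/\sqrt2,\qquad d=D/\sqrt2,\qquad E=\lambda/\sqrt2=2\cos k,$$
with $0<k<\pi$. The associated one dimensional equation is
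\begin{equation}\label{one}
u_{r+1}+u_{r-1}+U_ru_r=Eu_r .
\end{equation}
For $\im\zeta>0$ let $\Gamma_v(\zeta)$ be the Green function at $v$ of the restriction of $h$ to $T_v$. The Schur complement formula gives
\begin{equation}\label{rec}
\Gamma_v=\frac1{U(v)-\zeta-\Gamma_v^+},\qquad\Gamma_v^+=\frac{\Gamma_{v_1}+\Gamma_{v_2}}2 .
\end{equation}
The Green function of the whole tree at $v$ is given by the same formula, with one more term of nonpositive imaginary part in the denominator. Hence
\begin{equation}\label{green}
|\lan\delta_v,(h-\zeta)^{-1}\delta_v\ran|\le\frac1{\im\Gamma_v^+}\le\frac12\Big(\frac1{\im\Gamma_{v_1}}+\frac1{\im\Gamma_{v_2}}\Big).
\end{equation}

\begin{lemma}\label{avg}
Let $|w|=n<N$. Suppose that for each $x\in S_N$ the potential $U$ is constant on $T_x$ and $E-U(x)=2\cos k_x$ with $0<k_x<\pi$. Then $\Gamma_w$ extends continuously to the real axis near $E$, with positive imaginary part, and
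$$\frac1{\im\Gamma_w(E)}\le2^{n-N}\sum_{x\in S_N\cap T_w}\frac{|u^x_N-e^{-ik_x}u^x_{N-1}|^2}{\sin k_x}.$$
Here $u^x$ solves (\ref{one}) with the potential read along the path from $w$ to $x$, and $u^x_{n-1}=0$, $u^x_n=1$.
\end{lemma}

\pf For $x\in S_N$ the function $\Gamma_x$ is a fixed point of (\ref{rec}), and it extends continuously with $\Gamma_x(E)=-e^{-ik_x}$. The first assertion follows by applying (\ref{rec}) finitely many times.

For real $\alpha,\beta$ the function $\Gamma\mapsto|\beta+\alpha\Gamma|^2/\im\Gamma$ is convex on the upper half plane, by the Cauchy--Schwarz inequality. Suppose that $|v|=r$ and that $u_{r+1}$ is given by (\ref{one}) with $U_r=U(v)$. Then (\ref{rec}) at $\zeta=E$ yields
$$\frac{|u_r+u_{r-1}\Gamma_v|^2}{\im\Gamma_v}=\frac{|u_{r+1}+u_r\Gamma_v^+|^2}{\im\Gamma_v^+}\le\frac12\sum_{i=1}^2\frac{|u_{r+1}+u_r\Gamma_{v_i}|^2}{\im\Gamma_{v_i}}.$$
Start at $v=w$ and iterate. $\Box$

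\head{Absolutely continuous spectrum}

We need a bound for (\ref{one}) that is uniform over all paths. Define
$$\mu(k)=\inf_{l\ge1}\ \sup_\varphi\ \frac1l\sum_{j=0}^{l-1}|\cos(\varphi+2jk)|.$$
Then $\mu(k)\le1$, and by equidistribution $\mu(k)=2/\pi$ when $k/\pi$ is irrational. Given a sequence $U_r$, let $u$ solve (\ref{one}) with $u_{n-1}=0$ and $u_n=1$, and put
$$2\cos k_r=E-U_r,\qquad Z_r=\frac{u_r-e^{-ik_r}u_{r-1}}{\sqrt{\sin k_r}}.$$

\begin{lemma}\label{lp}
Let $k_*\in(0,\pi)$, $d\ge0$ and $p>1$ satisfy $p\,\mu(k_*)\,d<2\sin^2k_*$. There are an open interval $I\ni2\cos k_*$ and $\varepsilon>0$ with the following property. If $|U_r|\le\varepsilon$ for $n\le r\le N$ and $r|U_{r+1}-U_r|\le d+\varepsilon$ for $n\le r<N$, where $n\ge1$, then
$$\int_I|Z_N(E)|^{2p}\,dE\le C,$$
with $C$ independent of $N$ and of the sequence $U_r$.
\end{lemma}

\pf Write $s_r=\sin k_r$, $\varphi_r=\arg Z_r$ and $c_r=U_{r+1}-U_r$. For small $I$ and $\varepsilon$ the $s_r$ are bounded below, and $\Delta_r=k_{r+1}-k_r=c_r/(2s_r)+O(r^{-2})$ is small. By (\ref{one}),
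$$X:=u_{r+1}-e^{-ik_r}u_r=e^{ik_r}\sqrt{s_r}\,Z_r,\qquad u_r=\im X/s_r.$$
Therefore
$$\sqrt{s_{r+1}}\,Z_{r+1}=X\Big(1+\frac{\Delta_re^{-ik_r}}{2s_r}\big(1-\overline X/X\big)+O(r^{-2})\Big).$$
Since $\log(s_{r+1}/s_r)=\Delta_r\cos k_r/s_r+O(r^{-2})$, we obtain
\begin{equation}\label{adiab}
\begin{aligned}
\log\frac{|Z_{r+1}|^2}{|Z_r|^2}&=-\frac{c_r}{2s_r^2}\cos(2\varphi_r+3k_r)+O(r^{-2}),\\
\varphi_{r+1}&=\varphi_r+k_r+O(r^{-1}).
\end{aligned}
\end{equation}

Choose $\gamma$ with $\mu(k_*)d/(2\sin^2k_*)<\gamma<1/p$, and then $l$ nearly attaining the infimum in $\mu(k_*)$. The argument of the cosine in (\ref{adiab}) advances by $2k_*+O(|I|+\varepsilon+r^{-1})$ at each step. Summing in groups of $l$ terms, we find for small $I$ and $\varepsilon$ that
\begin{equation}\label{point}
|Z_r(E)|^2\le Cr^\gamma\qquad(E\in I,\ n\le r\le N).
\end{equation}

Next we show that this growth is rare. Let $\Theta_r=k_n+\dots+k_{r-1}$ and $e_r(E)=s_r^{-2}e^{i(2\Theta_r+3k_r)}$. For $r>t$, the function $(\Theta_r-\Theta_t)/(r-t)$ has $E$-derivative at most $-1/2$, and its derivatives of each order are uniformly bounded on a neighbourhood of $\overline I$. Let $\chi\ge0$ be a smooth cutoff supported there and equal to $1$ on $I$. Two integrations by parts give $|\int\chi e_r\overline{e_t}\,dE|\le C(1+|r-t|)^{-2}$. Hence for every set $Q$ of indices
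\begin{equation}\label{bessel}
\int_I\Big|\sum_{r\in Q}c_re_r\Big|^2dE\le C\sum_{r\in Q}c_r^2 .
\end{equation}

Fix $\delta>0$ with $p\gamma<1-3\delta$. Cut the block $[2^j,2^{j+1})\cap[n,N)$ into $O(2^{\delta j})$ intervals $Q$ of length $O(2^{(1-\delta)j})$. On each of them $\varphi_r-\Theta_r$ varies by $O(2^{-\delta j})$. So the absolute value of the sum of the first line of (\ref{adiab}) over the block is at most
$$Y_j(E)+C2^{-\delta j},\qquad\text{where}\quad Y_j=\sum_Q\Big|\sum_{r\in Q}c_re_r\Big|.$$
By (\ref{bessel}), $\|Y_j\|_{L^2(I)}\le C2^{-(1-\delta)j/2}$. Thus the set $\Omega_j=\{E\in I:Y_j>2^{-\delta j}\}$ has measure at most $C2^{-(1-3\delta)j}$.

If $j$ is the largest index with $E\in\Omega_j$, we use (\ref{point}) up to the end of that block and sum over the later blocks, which gives $|Z_N(E)|^2\le C2^{\gamma j}$. If there is no such index, then $|Z_N(E)|^2\le C$. The integral is therefore at most $C+C\sum_j2^{(p\gamma-1+3\delta)j}<\infty$. $\Box$

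\begin{theorem}\label{ac}
Suppose that $q\to0$ and $D(q)\le D$. Let $\lambda=2\sqrt2\cos k$ and $p>1$ satisfy
$$2\sqrt2\,p\,\mu(k)\,D<8-\lambda^2.$$
Then on a neighbourhood of $\lambda$ the spectral measure of every $\delta_v$ is absolutely continuous, with density in $L^p$. In particular, $H$ is purely absolutely continuous on $I_1(D)$ and has no singular continuous spectrum in $I_2(D)$.
\end{theorem}

\pf The hypothesis is that of Lemma \ref{lp} with $k_*=k$. Take $I$ and $\varepsilon$ from that lemma. Take $n_0$ so large that its conditions on $U_r$ hold along every path for $r\ge n_0$, and fix $v$ with $|v|\ge n_0$.

For large $N$ let $h_N$ be obtained from $h$ by replacing $U$ on each $T_x$, $x\in S_N$, by the constant $U(x)$. By (\ref{green}) and Lemma \ref{avg}, the spectral measure of $\delta_v$ for $h_N$ has a density on $I$, and this density is bounded by an average of functions $|Z_N|^2$ over paths. By Lemma \ref{lp} and Minkowski's inequality, the densities are bounded in $L^p(I)$ uniformly in $N$. Since $\|h_N-h\|\to0$, the measures converge weakly. So the spectral measure of $\delta_v$ for $h$ has a density in $L^p(I)$.

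The vectors with this property form a linear space invariant under $H$. The identity $\delta_{v^-}=(H-q(v))\delta_v-\delta_{v_1}-\delta_{v_2}$ now extends the conclusion to all vertices.

The hypothesis holds, for some $p>1$, at every point of $I_1(D)$ and at every point of $I_2(D)$ for which $k/\pi$ is irrational. The remaining points of $I_2(D)$ are countable, so they carry no continuous measure. $\Box$

\medskip
We record how radial functions reduce to (\ref{one}). Suppose that $U$ and $y$ take the values $U_r$ and $y_r$ on $T_x\cap S_r$. Put $y_{|x|-1}=y(x^-)$, or $0$ if $x$ is the root. Then $hy=Ey$ holds on $T_x$ exactly when
\begin{equation}\label{radial}
u_r=2^{(r-|x|)/2}y_r
\end{equation}
solves (\ref{one}) for $r\ge|x|$. Moreover $|u_r|$ is the norm of $y$ on $T_x\cap S_r$.

An example of Wigner--von Neumann type (compare \cite{L1}) shows that the constant $2\sqrt2$ in $I_1(D)$ cannot be lowered in Theorem \ref{ac}. Let $\alpha>1$, $u_{-1}=0$ and $u_r=\pm(r+1)^{-\alpha/2}$, with signs $+,+,-,-,\dots$ repeating. The radial potential $U_r=-(u_{r+1}+u_{r-1})/u_r=(-1)^r\alpha/r+O(r^{-2})$ has $D(q)=2\sqrt2\alpha$, and $0$ is an eigenvalue.

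\head{Trapping and steering radial solutions}

We turn to (iii). Fix $d>0$ and $k_*\in(0,\pi)$ with $k_*/\pi$ irrational and
\begin{equation}\label{super}
d>\pi\sin^2k_* .
\end{equation}
All functions are now real. For a nonzero solution of (\ref{one}) define $\rho_r>0$ and $\theta_r$ by $e^{ik}u_r-u_{r-1}=\rho_re^{i\theta_r}$. Then $\rho_r^2$ is comparable to $u_r^2+u_{r-1}^2$, and $u_r=0$ exactly when $\theta_r\in\pi\Z$. Equation (\ref{one}) becomes
$$\rho_{r+1}e^{i\theta_{r+1}}=\rho_re^{i(\theta_r+k)}\Big(1-\frac{U_r}{\sin k}e^{-i\theta_r}\sin\theta_r\Big),$$
so for small $U_r$
\begin{equation}\label{pruf}
\begin{aligned}
\log\frac{\rho_{r+1}^2}{\rho_r^2}&=-\frac{U_r}{\sin k}\sin2\theta_r+O(U_r^2),\\
\theta_{r+1}&=\theta_r+k+\frac{U_r}{\sin k}\sin^2\theta_r+O(U_r^2).
\end{aligned}
\end{equation}
We will also use the following fact. If $\omega_{r+1}-\omega_r=\alpha+O(r^{-1})$ and $e^{i\alpha}\ne1$, then
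\begin{equation}\label{abel}
\text{the partial sums of }\ \sum e^{i\omega_r}/r\ \text{ are bounded.}
\end{equation}
The bound depends only on $|e^{i\alpha}-1|$ and the implied constant, because $(e^{i\alpha}-1)e^{i\omega_r}/r$ equals $e^{i\omega_{r+1}}/(r+1)-e^{i\omega_r}/r$ up to $O(r^{-2})$.

Let $f$ be $d'$ times a Fej\'er mean of $\operatorname{sgn}\cos(2\theta+k_*)$, where $d'<d$. It is a trigonometric polynomial in $2\theta$, of degree $\nu$ say, with mean zero and $|f|\le d'$. As $k_*/\pi$ is irrational, there is a real trigonometric polynomial $g$ in $2\theta$, of the same degree, with $g(\theta+k_*)-g(\theta)=f(\theta)$. Denoting the mean over $\theta$ by $\lan\cdot\ran$, put
$$\gamma(k)=\frac{\lan g\sin2\theta\ran}{\sin k},\qquad\text{so that}\qquad\gamma(k_*)=\frac{\lan f\cos(2\theta+k_*)\ran}{2\sin^2k_*}.$$
As $d'\to d$ and $\nu\to\infty$, the last quantity tends to $d/(\pi\sin^2k_*)$. By (\ref{super}) we may fix $g$ so that $\gamma(k_*)>1$. We then fix a compact interval $J$ centred at $k_*$, as short as we please, such that for $k,k'\in J$:
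\begin{itemize}
\item $\gamma(k)>1$ and $\sup_\theta|g(\theta+k)-g(\theta)|\le d_1$, for some fixed $d_1<d$;
\item $lk\notin\pi\Z$ for $1\le l\le\nu+1$;
\item $lk\pm k'\notin\pi\Z$ whenever $|l|\le\nu$ and $k\ne k'$.
\end{itemize}

For $k\in J$ and a large integer $m$, the {\it trap} with parameters $(m,k)$ is the potential defined recursively by
$$U_m=0,\qquad U_r=\min\Big(1,\frac{r-m}m\Big)\frac{g(\theta_r)}r\quad(r>m).$$
Here $\theta_r$ belongs to the solution $u$ at energy $E=2\cos k$ with $u_m=0$ and $u_{m+1}=1$. We write $\|u\|^2=\sum_{r>m}u_r^2$.

\begin{lemma}\label{trap}
There is $m_0$ such that the following hold for $m\ge m_0$ and $k\in J$, with $\gamma=\gamma(k)$.\par
{\rm(a)} $r|U_r|\le\|g\|_\infty$ and $r|U_r-U_{r-1}|\le(d+d_1)/2$ for $r>m$.\par
{\rm(b)} $\rho_r^2$ is comparable to $(m/r)^\gamma$ for $r>m$, and $\|u\|^2\le Cm$, uniformly in $m$ and $k$.\par
{\rm(c)} If $k'\in J\setminus\{k\}$, every solution at energy $2\cos k'$ satisfies $\rho'_r\le C\rho'_s$ for $m<s\le r$, with $C$ locally uniform in $k'$.\par
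{\rm(d)} Fix $m$ and $k$. There is $\tau>0$ such that, for large $N$ and $|E'-E|\le\tau/N$, there is a solution $\tilde u_r$, $m\le r\le N+1$, at energy $E'$, continuous in $E'$, with
$$\tilde u_{m+1}=1,\qquad|\tilde u_r|\le Cr^{-\gamma/2},\qquad\tilde u_m=(E'-E)\sum_{r=m+1}^Nu_r\tilde u_r .$$
Moreover $\sum_{r=m+1}^N(\tilde u_r-u_r)^2\to0$ as $N\to\infty$, uniformly in $E'$.
\end{lemma}

\pf By (\ref{pruf}), $\theta_r-\theta_{r-1}=k+O(r^{-1})$. So $|U_r-U_{r-1}|\le d_1/r+O(r^{-2})$, which gives (a).

For (b) and (c), sum the first line of (\ref{pruf}). The range $m<r\le2m$ contributes $O(1)$. Beyond it, expand $g(\theta_r)\sin2\theta_r$ or $g(\theta_r)\sin2\theta'_r$ in exponentials. By the choice of $J$, (\ref{abel}) applies to every term except the constant term in the first case, which contributes $-\gamma\log(r/m)+O(1)$.

For (d), let $w$ be the solution at energy $E$ with $w_m=1$ and $w_{m+1}=0$. Its Wronskian with $u$ has modulus $1$. Consequently the quotient $(e^{ik}w_r-w_{r-1})/(e^{ik}u_r-u_{r-1})$ has increments of modulus $|U_r|/(\rho_r\rho_{r+1})\le Cr^{\gamma-1}$. Hence $|w_r|\le Cr^{\gamma/2}$, and
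$$|u_rw_l-w_ru_l|\le C(l/r)^{\gamma/2}\qquad(m\le r\le l).$$
Let $u'$ be the solution at energy $E'$ that agrees with $u$ at $N$ and $N+1$. Variation of constants gives
$$r^{\gamma/2}|u'_r-u_r|\le C|E'-E|\sum_{l=r+1}^Nl^{\gamma/2}|u'_l|\le C\tau\max_{m\le l\le N}l^{\gamma/2}|u'_l| .$$
For small $\tau$ it follows that $|u'_r|\le Cr^{-\gamma/2}$ and $u'_{m+1}\ge1/2$. Put $\tilde u=u'/u'_{m+1}$. The formula for $\tilde u_m$ is Green's identity, since the Wronskian of $u$ and $\tilde u$ vanishes at $N$. It shows that $\tilde u_m=O(1/N)$. So $\tilde u_r\to u_r$ for each $r$, and since $\gamma>1$ the last claim follows by dominated convergence. $\Box$

\medskip
The next lemma uses a small potential to make several solutions vanish at the same point.

\begin{lemma}\label{steer}
Given $M$ and $c>0$, there is an integer $\Lambda$ such that the following holds for all large $N$. Let at most $M$ numbers $k_j\in J$ satisfy $|k_i-k_j|\ge c/N$ for $i\ne j$, and let initial data $(u^j_{N-1},u^j_N)$ be given. Then there is a potential on $N\le r<\Lambda N$, with $r|U_r|\le d/4$, such that the solutions at the energies $2\cos k_j$ all satisfy $u^j_{\Lambda N}=0$.
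\end{lemma}

\pf We may discard zero data and assume $c\le1$. Consider a stretch $s\le r<2s$ with $s\ge\Lambda_0N$. Let $\alpha^j_r=\theta^j_s+(r-s)k_j$ be the unperturbed angles, and take
$$U_r=\frac1s\sum_ja_j\cos2\alpha^j_r,\qquad|a_j|\le\eta\le\frac d{8M}.$$
By (\ref{pruf}), $\theta^i_r-\alpha^i_r=O(\eta)$ on the stretch, with constants depending only on $M$ and $J$. Using (\ref{pruf}) again and summing geometric series, we get
$$\theta^i_{2s}-\alpha^i_{2s}=\sum_{r=s}^{2s-1}\frac{U_r\sin^2\alpha^i_r}{\sin k_i}+O(\eta^2)=-\frac{a_i}{4\sin k_i}+O\Big(\eta^2+\frac\eta{c\Lambda_0}\Big).$$
Fix $\eta$ small and then an integer $\Lambda_0$ large, so that the error is at most $\eta/8$. The left side is continuous in $(a_j)$. By Brouwer's fixed point theorem, it takes every vector value whose components are at most $\eta/8$ in modulus.

Now put $U=0$ on $[N,\Lambda_0N)$, and follow this by $l=\lceil8\pi/\eta\rceil$ consecutive stretches. They can shift the angles, relative to the evolution with $U=0$, by any vector with components in $[0,\pi]$. So all the angles can be placed in $\pi\Z$ at $r=2^l\Lambda_0N$. $\Box$

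\head{Singular continuous spectrum}

Call a potential $U$, defined on $V$ or on a ball, {\it admissible} if
$$\sup|v|\,|U(v)|<C_0:=\|g\|_\infty+d,\qquad\sup|v|\,|U(v)-U(v^-)|<d .$$
A {\it configuration} consists of an admissible $U$ on $V$ and normalized eigenfunctions $\psi_1,\dots,\psi_M$ of $h$, with distinct eigenvalues $E_j=2\cos k_j$ and $k_j$ in the interior of $J$. We require in addition a level $m\ge m_0$, and a label $j\in\{1,\dots,M\}$ for each $v\in S_m$, such that if $v$ has label $j$ then:
\begin{itemize}
\item on $T_v$ the potential is radial and equals the trap $(m,k_j)$;
\item $\psi_j$ is radial on $T_v$, and $\psi_j(v)=0$;
\item $\psi_i$ vanishes on $T_v$ for $i\ne j$.
\end{itemize}

\begin{lemma}\label{capture}
Given $M$ and $c>0$, there is $C$ such that the following holds for all large $N$. Let $U$ be admissible on $B_N$, and let $k_1,\dots,k_M$ be interior points of $J$ with $|k_i-k_j|\ge c/N$ for $i\ne j$. Let $y_j$ be nonzero functions on $B_N$ satisfying $hy_j=2\cos(k_j)y_j$ on $B_{N-1}$. Then $U$ and the $y_j$ have extensions to $V$ which, after normalization of the $y_j$, form a configuration, and
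$$\sum_{|v|>N}y_j(v)^2\le CN\sum_{v\in S_{N-1}\cup S_N}y_j(v)^2 .$$
\end{lemma}

\pf In each cone $T_x$, $x\in S_N$, set $U_r=U(x)(2N-r)/N$ for $N\le r\le2N$, and continue the $y_j$ radially by (\ref{radial}). We say that these cones carry all $M$ indices.

We now proceed in rounds. In each current cone, use Lemma \ref{steer} to make the functions it carries vanish on a sphere $S_s$. The same $s$ serves for all cones. Put $U=0$ on $S_s$, and let $v\in S_s$. If the cone containing $v$ carries at least two indices, divide them into two nonempty sets. For $j$ in the first set define
$$y_j(v_1)=-y_j(v^-),\qquad y_j=0\ \text{ on }T_{v_2}.$$
For $j$ in the second set, exchange $v_1$ and $v_2$. Because $y_j(v)=0$, the eigenvalue equation holds at $v$ and throughout the cone where $y_j$ has been set to zero. The cones $T_{v_1}$ and $T_{v_2}$ carry the two sets in the next round. If the cone containing $v$ carries only one index, continue that function radially into both children.

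After $M-1$ rounds each cone carries a single index. Apply Lemma \ref{steer} once more, and call the level reached $m$. Label each $v\in S_m$ by the index of its cone, and put the corresponding trap on $T_v$.

On the first stretch $r|U_r|\le N|U(x)|$ and $r|U_r-U_{r-1}|\le2C_0/N$. From there up to level $m$ we have $r|U_r|\le d/4$, so $r|U_r-U_{r-1}|\le3d/4$. Together with Lemma \ref{trap}(a), this shows that $U$ is admissible.

Finally, $m\le CN$ and $|U_r|\le C_0/r$. So by (\ref{pruf}) the amplitudes change by a bounded factor in each round, and each division at most doubles their squares. The levels from $N$ to $m$ therefore obey the stated bound. The levels beyond $m$ obey it by Lemma \ref{trap}(b). $\Box$

\begin{lemma}\label{split}
Let $(U,\psi_j,E_j)$ be a configuration and let $\eta>0$. There are a configuration $(U',\psi_{jl},E_{jl})$ and real numbers $c_{jl}$ such that $\|U'-U\|_\infty<\eta$, $|E_{jl}-E_j|<\eta$, and for each $j$
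$$\sum_lc_{jl}^2=1,\qquad c_{jl}^2\le\frac23,\qquad\Big\|\psi_j-\sum_lc_{jl}\psi_{jl}\Big\|<\eta .$$
\end{lemma}

\pf Let $n=m+1$ and fix $j$. Call $x\in S_n$ {\it active} if $x^-$ has label $j$, and {\it passive} otherwise. For active $x$, let $\phi_x$ be the radial function on $T_x$ that corresponds by (\ref{radial}) to the solution $u$ of the trap $(m,k_j)$, extended by zero. Thus $\phi_x(x)=1$ and $\|\phi_x\|=\|u\|$.

Let $\mathcal K$ be the space of solutions of $hf=E_jf$ that equal $f(x)\phi_x$ on $T_x$ for active $x$ and vanish on $T_x$ for passive $x$. It contains $\psi_j$. It also contains $\phi_{v_1}-\phi_{v_2}$ for each $v\in S_m$ with label $j$. An element of $\mathcal K$ that is zero at all active vertices vanishes outside $B_m$. By the eigenvalue equation, applied inward one sphere at a time, it then vanishes identically. In particular $\mathcal K$ is finite dimensional.

\smallskip
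{\it Step 1: choice of a perturbation.} For a function $W$ supported on the active vertices, let $\widehat W$ be the compression to $\mathcal K$ of multiplication by $W$. Let $W^0$ equal $1$ at $v_1$ and $-1$ at $v_2$, for each $v\in S_m$ with label $j$. Let $\sigma$ be the reflection that exchanges $T_{v_1}$ and $T_{v_2}$ for all $v\in S_m$. It preserves $\mathcal K$, fixes $\psi_j$ and anticommutes with $W^0$. So the spectral measure of $\psi_j$ for $\widehat{W^0}$ is even.

If $\widehat{W^0}f=0$, pairing with $\phi_{v_1}-\phi_{v_2}$ gives $f(v_1)+f(v_2)=0$. Then $f+\sigma f=0$, so $f\perp\psi_j$. The measure thus has no atom at $0$, and all its atoms have mass at most $1/2$. By continuity of spectral projections, the atoms have mass at most $2/3$ for all $W$ in an open neighbourhood of $W^0$.

In this neighbourhood choose $W=W_j$ so that $\widehat W$ has the largest possible number of distinct eigenvalues. These eigenvalues are simple. Otherwise take a multiple eigenspace and an active $x$ at which it does not vanish identically. A small change of $W(x)$ acts on this eigenspace, to first order, as an operator of rank one, and so splits it. This contradicts maximality.

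Let $t_l$ be the eigenvalues of $\widehat{W_j}$, let $f_l$ be orthonormal eigenvectors, and put $c_{jl}=\lan f_l,\psi_j\ran$. Then $\psi_j=\sum_lc_{jl}f_l$ and $c_{jl}^2\le2/3$.

\smallskip
{\it Step 2: reduction to a matrix.} Let $X$ be the symmetric matrix on $\ell^2(B_n)$ that agrees with $h-E_j$, except that its diagonal entry at $x\in S_n$ is $0$ for active $x$ and a real number $\beta_x$ for passive $x$. Choose the $\beta_x$ so that $\dim\ker X$ is minimal.

Then null vectors vanish at all passive vertices. Indeed, suppose that $Xf=0$ and $f(x)\ne0$, and change $\beta_x$. Pairing with $f$ shows that every null vector of the new matrix vanishes at $x$ and lies in $\ker X$. The dimension would therefore drop.

The rows indexed by $S_n$ now show that null vectors vanish on $S_m$. It follows that $\ker X$ consists exactly of the restrictions of the elements of $\mathcal K$. The inner product of $\mathcal K$ is $\lan f,Gf'\ran$, where $G$ is diagonal with entries $1$ on $B_m$, $\|u\|^2$ at active vertices and $0$ at passive vertices.

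\smallskip
{\it Step 3: solutions on a large ball.} Let $\varepsilon=\kappa/N$, and replace $U$ by $U+\varepsilon\sum_iW_i$. This potential is admissible for large $N$. Consider energies $E'=E_j+\varepsilon t$ with $|t|\le1+\max_i\|W_i\|_\infty$. We fix $\kappa>0$, independent of $N$ and $j$, so small that Lemma \ref{trap}(d) applies to all of them.

Given $y$ on $B_n$, extend it into each active cone as $y(x)$ times the radial function corresponding to $\tilde u$. The eigenvalue equation at an active $x$ then reads
$$y(x^-)/\sqrt2+(\varepsilon W_j(x)-\tilde u_m)\,y(x)=0 .$$
In each passive cone $T_x$, extend $y$ radially by solving the eigenvalue equation outward, starting with the equation at $x$. This imposes no condition on $y$. So we obtain a solution on $B_N$ whenever
\begin{equation}\label{matrix}
\big(X+\varepsilon(W_j-tG_N(t))\big)y=0 ,
\end{equation}
where $G_N(t)$ is $G$ with $\|u\|^2$ replaced by $\sum_{r=n}^Nu_r\tilde u_r$. By Lemma \ref{trap}(d), $G_N(t)$ is continuous in $t$ and tends to $G$ uniformly.

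The small eigenvalues of the matrix in (\ref{matrix}), divided by $\varepsilon$, converge to the eigenvalues of the compression of $W_j-tG$ to $\ker X$. This compression has the same signature as $\widehat{W_j}-t$. Since $t_l$ is simple, for each small $\delta>0$ and all large $N$ the determinant changes sign between $t_l-\delta$ and $t_l+\delta$. Hence (\ref{matrix}) has a unit solution $y$ for some $t=t_l^N$, with $t_l^N\to t_l$.

Since $Xy=O(\varepsilon)$, this solution lies within $O(\varepsilon)$ of $\ker X$. Pairing (\ref{matrix}) with $\ker X$ shows that its limit points are multiples of $f_l$. So we may rescale it to a solution $y_{jl}$ that converges to $f_l$ on $B_n$ and is $O(1/N)$ at the passive vertices and their parents.

In a passive cone the trap is tuned to some $k_i\ne k_j$. By Lemma \ref{trap}(c), the norm of $y_{jl}$ on each sphere of that cone is $O(1/N)$. In the active cones we use Lemma \ref{trap}(d). The number of cones is fixed, so as $N\to\infty$
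\begin{equation}\label{small}
\|y_{jl}-f_l\|_{\ell^2(B_N)}\to0,\qquad N\!\!\sum_{S_{N-1}\cup S_N}\!\!y_{jl}^2=O(N^{1-\gamma(k_j)}+N^{-1})\to0 .
\end{equation}

\smallskip
{\it Step 4: extension to the tree.} Carry out these steps for every $j$. The number of energies $E_{jl}=E_j+\varepsilon t_l^N$ does not depend on $N$, and they are separated by at least $c/N$ for some fixed $c>0$. Lemma \ref{capture} therefore gives a configuration. By (\ref{small}), its eigenfunctions $\psi_{jl}$ converge in norm to the corresponding $f_l$. Also $\|U'-U\|_\infty=O(1/N)$, because both potentials are bounded by $C_0/N$ outside $B_N$. It remains to take $N$ large. $\Box$

\begin{theorem}\label{sc}
Let $D>0$, and let $I$ be an open interval containing a point $\lambda$ with
$$8-\frac{4\sqrt2}\pi D<\lambda^2<8 .$$
Then there is a real potential $q$ with
$$|q(v)|\le\frac C{1+|v|},\qquad|q(v)-q(v^-)|\le\frac D{|v|},$$
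such that $L+q$ has singular continuous spectrum in $I$.
\end{theorem}

\pf Moving $\lambda$ slightly, we may assume that $\lambda=2\sqrt2\cos k_*$ with $k_*/\pi$ irrational. The hypothesis is then (\ref{super}). Take $J$ so short that $2\sqrt2\cos J\subset I$.

Choose $m\ge m_0$ and $k$ in the interior of $J$ with $(m+1)k\in\pi\Z$. Put $U=0$ on $B_m$, and use the trap $(m,k)$ beyond it. The radial solution with $u_r=\sin((r+1)k)$ for $r\le m$ vanishes on $S_m$, so it gives a configuration with $M=1$. This is stage $0$, and we assign to its eigenfunction the coefficient $1$.

Suppose that at stage $s$ we have a configuration $(U^{(s)},\psi_j,E_j)$ and coefficients $b_j$ with $\sum b_j^2=1$ and $b_j^2\le(2/3)^s$. Put $\Psi_s=\sum b_j\psi_j$. Choose disjoint closed intervals $I^s_j\subset2\cos J$ centred at the $E_j$, of total length at most $2^{-s}$. For $s\ge1$, choose each of them inside the interval of the eigenvalue from which it arose. Apply Lemma \ref{split} and take $b_jc_{jl}$ as the new coefficients. We choose $\eta$ so small that each $E_{jl}$ is interior to $I^s_j$ and
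$$\|U^{(s+1)}-U^{(s)}\|_\infty\le2^{-s},\qquad\|\Psi_{s+1}-\Psi_s\|\le2^{-s}.$$

Then $U^{(s)}$ converges uniformly to a potential $U$, and $\Psi_s$ converges to a unit vector $\Psi$. Since each $U^{(s)}$ is admissible, $q=\sqrt2U$ satisfies the stated bounds. The spectral measures of $\Psi_s$ at stage $s$ converge weakly to the spectral measure $\omega$ of $\Psi$ for $h$.

At every stage from $s$ on, the interval $I^s_j$ has mass $b_j^2$. It is closed, so $\omega(I^s_j)\ge b_j^2$, and equality holds because these numbers sum to $1$. Thus for every $s$ the probability measure $\omega$ is carried by a set of Lebesgue measure at most $2^{-s}$ and has no atom of mass greater than $(2/3)^s$. Hence $\omega$ is singular continuous. $\Box$

\begin{thebibliography}{GGM}
\bibitem[AF]{AF} C. Allard and R. Froese, A Mourre estimate for a Schr\"odinger operator on a binary tree, Rev. Math. Phys. 12 (2000); arXiv:math-ph/9807007.
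\bibitem[CLL]{CLL} J. Chu, W. Liu and K. Lyu, Optimal bounds for embedded eigenvalues of one-dimensional discrete Schr\"odinger operators with decaying potentials, arXiv:2609.03224.
\bibitem[D]{D} S. Denisov, On the preservation of absolutely continuous spectrum for Schr\"odinger operators, J. Funct. Anal. 231 (2006).
\bibitem[FHS]{FHS} R. Froese, D. Hasler and W. Spitzer, Absolutely continuous spectrum for the Anderson model on a tree: a geometric proof of Klein's theorem, Comm. Math. Phys. 269 (2007).
\bibitem[GG]{GG} V. Georgescu and S. Gol\'enia, Isometries, Fock spaces, and spectral analysis of Schr\"odinger operators on trees, J. Funct. Anal. 227 (2005).
\bibitem[GGM]{GGM} V. Georgescu, C. G\'erard and J. S. M\o ller, Commutators, $C_0$-semigroups and resolvent estimates, J. Funct. Anal. 216 (2004).
\bibitem[JL]{JL} V. Jak\v si\'c and Y. Last, Extended states on the Bethe lattice revisited, arXiv:2610.11611.
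\bibitem[K]{K} A. Kiselev, Imbedded singular continuous spectrum for Schr\"odinger operators, J. Amer. Math. Soc. 18 (2005).
\bibitem[KLS]{KLS} A. Kiselev, Y. Last and B. Simon, Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators, Comm. Math. Phys. 194 (1998).
\bibitem[Ku]{Ku} S. Kupin, Absolutely continuous spectrum of a Schr\"odinger operator on a tree, arXiv:0802.1080.
\bibitem[LS]{LS} Y. Last and B. Simon, Eigenfunctions, transfer matrices, and absolutely continuous spectrum of one-dimensional Schr\"odinger operators, Invent. Math. 135 (1999).
\bibitem[L1]{L1} W. Liu, Criteria for embedded eigenvalues for discrete Schr\"odinger operators, arXiv:1805.02817.
\bibitem[L2]{L2} W. Liu, Absence of singular continuous spectrum for perturbed discrete Schr\"odinger operators, arXiv:1809.07884.
\bibitem[R]{R} C. Remling, The absolutely continuous spectrum of one-dimensional Schr\"odinger operators with decaying potentials, Comm. Math. Phys. 193 (1998).
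\end{thebibliography}
\end{document}
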